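\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{eg}[theorem]{Example}
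\newtheorem{rem}[theorem]{Remark}

\title{A rational formula for all nonplanar on-shell forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reduced bipartite graph with $n$ boundary vertices determines an on-shell form on a subvariety of the Grassmannian $\Gr_{k,n}$. Lisitsyn--Pratt--Sherman-Bennett--Trnka proved a determinantal formula for top-cell graphs with no internal white vertices, and asked for a rational formula in general. We give one for every reduced graph, whatever the degree of its boundary measurement map. The same matrices compute this degree, which we also bound by a number of integer flows. For each $k\ge3$ we show that the exponential size of our formula is unavoidable and that computing the degree is \#P-hard. Finally, the expected relation between the zeros of the form and the image of boundary measurement holds in degree one and fails in general.
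\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On-shell forms are differential forms which appear in the study of scattering amplitudes \cite{AH16}. Each comes from a bipartite graph $G$ with $n$ boundary vertices. The edge weights of $G$ modulo gauge form a torus, and the boundary measurement map $\mu$ sends this torus to a Grassmannian $\Gr_{k,n}$. When $\mu$ is generically finite, the on-shell form $\omega_G$ is the pushforward of the dlog form of the torus. For planar $G$ this construction goes back to Postnikov's parametrization of positroid cells \cite{Po}. For nonplanar $G$ it was made rigorous by Lisitsyn, Pratt, Sherman-Bennett and Trnka \cite{LPST}.

Their main theorem concerns \emph{top-cell} graphs, for which $\mu$ is also dominant. Suppose that $G$ has no internal white vertices, as can always be arranged when $k=2$, and let $S_b$ be the set of neighbors of a black vertex $b$. They prove \cite[Theorems 6.6 and 7.14]{LPST} that
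\begin{equation}\label{eq:LPST}
\omega_G=\frac{(\det A')^k}{\prod_b\prod_{i\in S_b}p_{S_b\setminus i}}\,dX,
\end{equation}
where $A'$ is a matrix of Pl\"ucker coordinates. For $k=2$ this formula was discovered in \cite{AH15}. In this setting $\mu$ is birational and its inverse can be written down directly. Once $k\ge3$ and internal white vertices are present, $\mu$ can have higher degree, and its inverse branches are algebraic functions. In \cite[Section 7.4]{LPST} the authors ask for the degree of $\mu$ and for a rational formula for $\omega_G$. They also express the hope that the numerator of such a formula cuts out the complement of $\im\mu$.

This paper gives a rational formula for every reduced graph, top-cell or not, with no assumption on the degree. We proceed in two steps. In Section~\ref{sec:det} we prove
\[
\omega_G=\sum_{\mu^{-1}(X)}\frac{\Delta^k}{\det R\,\prod_{e}r_e}\,dX
\]
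(Theorem~\ref{thm:sum}). Here the $r_e$ are the edge weights, $\Delta$ is a minor of the weighted adjacency matrix, and $\det R$ is a new determinant contributed by the internal white vertices. This specializes to \eqref{eq:LPST}, but in general it still requires solving for the fiber. Our main result, Theorem~\ref{thm:rational}, removes that requirement. We write down matrices $\sM,\sP,\sQ$ whose entries are polynomials in $X$, and show that
\[
\deg\mu=\rk[\sM\,|\,\sP]-\rk\sM,\qquad \omega_G=\frac{\cD'(0)}{\cD(0)}\,dX,
\]
where $\cD(t)$ is a minor of $[\sM\,|\,\sP+t\sQ]$. The proof has two ingredients. Section~\ref{sec:flows} shows that monomials indexed by certain integer flows on $G$ interpolate on the general fiber of $\mu$. In particular, $\deg\mu$ is at most the number of flows. Section~\ref{sec:rational} shows that the numerator $\Delta^k$ annihilates all spurious solutions of the equations of the fiber.

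For top-cell graphs and fixed $k$, our matrices have size $2^{O(n)}$. In Section~\ref{sec:perm} we prove that this order of growth is optimal for every $k\ge3$, because the denominator of $\omega_G$ can have degree $2^{\Omega(n)}$. The same construction shows that the flow bound is attained, that every positive integer occurs as a degree, and that computing the degree is \#P-hard. In Section~\ref{sec:zeros} we prove the hope of \cite{LPST} when $\deg\mu=1$ and disprove it in general.

\medskip
\noindent\textbf{Relation to prior work.}
Franco--Galloni--Penante--Wen \cite{FGPW} give a prescription for writing on-shell forms with $k>2$ in terms of minors, and check it in examples. Bourjaily--Franco--Galloni--Wen \cite{BFGW} compute the top-cell forms on $\Gr_{3,6}$, one of which involves a square root. Vector-relation configurations come from \cite{AGPR}. They are counted on planar graphs, and in particular on trees, in \cite{EPSTW}. For $k=2$, Tevelev \cite{Te} studies the degree of the analogous map for smooth curves. Fink--Nabijou--Silversmith \cite{FNS} bound a different count of point configurations by weighted transversals, which resemble our flows. Our interpolation argument adapts Kronecker's classical interpolation by B\'ezoutians. Macaulay-type formulas for residues and traces of systems with finitely many solutions appear in \cite{DK,DJ}. Our systems can have excess components, and the idea of controlling these by theorems of Skoda type is familiar from \cite{EL,VY}.

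\medskip
\noindent\textbf{Summary for physics audience.}
We extend the MHV determinant formula to all reduced nonplanar diagrams. When the edge variables are multivalued functions of the minors, we compute the sum over branches by linear algebra.

\section{Reduced graphs and vector-relation configurations}\label{sec:setup}

In this section we recall the definitions we need from \cite{LPST} and describe a general point in the domain of boundary measurement. Throughout, $1\le k\le n-1$.

\subsection{Basic notions}
Let $G$ be a bipartite graph with edge set $E$, black vertices $B$, and white vertices $W\sqcup[n]$. The vertices in $[n]$ are the \emph{boundary vertices}, and those in $V=B\sqcup W$ are \emph{internal}. A \emph{perfect matching} covers each internal vertex exactly once and each boundary vertex at most once. We say $G$ has \emph{type $(k,n)$} if it has a perfect matching and $|B|-|W|=n-k$.

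Given weights $r\in(\bC^*)^E$, let $K$ be the $B\times(W\sqcup[n])$ weighted adjacency matrix. The gauge group $(\bC^*)^V$ rescales the weights around each internal vertex, and we write $\bT$ for the quotient torus. If $\det K_{W\cup I^c}\neq0$ for some $k$-subset $I\subset[n]$, then $\ker K$ projects isomorphically onto a point $\mu(r)\in\Gr_{k,n}$. Its Pl\"ucker coordinates are $p_I=\pm\det K_{W\cup I^c}$. We write $\im\mu$ for the set of points obtained in this way. By \cite[Lemma 2.20]{LPST}, the map $\mu:\bT\dashrightarrow\Gr_{k,n}$ is the boundary measurement map, up to changing the signs of some weights. These signs affect nothing below.

The graph $G$ is \emph{reduced} if $\mu$ is generically finite and every internal vertex of degree one is adjacent to the boundary. It is \emph{top-cell} if in addition $\mu$ is dominant. Let $G/\partial G$ be obtained by identifying the boundary vertices. If $G$ is reduced, then every edge lies in a perfect matching and $G/\partial G$ is connected \cite[Lemma 2.18]{LPST}. Also $G$ has no parallel edges, since these would enter $K$ only through their sum.

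From now on $G$ is reduced unless stated otherwise. Fix a spanning tree $T$ of $G/\partial G$. Setting $r_e=1$ for $e\in T$ identifies $\bT$ with a torus of dimension $d=|E|-|V|$, and we put $\eta_G=\bigwedge_{e\notin T}dr_e/r_e$. Let $Y$ be the closure of $\im\mu$, and let
\[
F=\bC(Y)\subset L=\bC(\bT),\qquad \deg\mu=[L:F].
\]
The \emph{on-shell form} $\omega_G=\mu_*\eta_G$ is the sum of the pullbacks of $\eta_G$ along the local inverses of $\mu$. Equivalently, $\mu_*(\varphi\,\mu^*\alpha)=\Tr_{L/F}(\varphi)\,\alpha$ for $\varphi\in L$ and a rational top form $\alpha$ on $Y$. We consider $\omega_G$ up to an overall sign.

\subsection{Vector-relation configurations}

\begin{notation}\label{not:chart}
Fix $I$ with $p_I\not\equiv0$ on $Y$, and put $\Delta=\det K_{W\cup I^c}$. We represent points of the chart $p_I\ne0$ by matrices $X=[u_1\cdots u_n]$ with the identity in the columns $I$. Among the other $k(n-k)$ entries, choose $d$ which are algebraically independent on $Y$, and let $dX$ be the wedge of their differentials. The remaining $k(n-k)-d$ entries are called \emph{dependent}, and $\sigma_i$ is the number of them in column $i$. For top-cell graphs there are no dependent entries.
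\end{notation}

Attach a vector $u_w\in\bC^k$ to each $w\in W$ as well, and consider the $D=k|B|$ equations
\begin{equation}\label{eq:relations}
f_b:=\sum_{w\sim b}r_{bw}u_w=0\qquad(b\in B),
\end{equation}
where $w$ runs over all neighbors of $b$. A solution $(r,u)$ with all $r_e\neq0$ is a \emph{vector-relation configuration} (VRC). The gauge group acts on VRCs, rescaling $u_w$ inversely to the weights at $w$. If $\Delta(r)\ne0$, then \eqref{eq:relations} determines $u_w$ for all $w\in W\cup I^c$, and $X=\mu(r)$. So the fiber $Z_X=\mu^{-1}(X)$ is the set of gauge classes of VRCs with boundary $X$ and $\Delta\neq0$. We call a VRC \emph{general} if $r$ is general. For general $X\in Y$, all points of $Z_X$ are general.

\begin{lemma}\label{lem:general}
Let $G$ be reduced.
\begin{enumerate}
\item If an edge $e$ has an internal endpoint of degree at least two, then $\mu$ depends on $r_e$.
\item In a general VRC, $u_w\ne0$ for all $w\in W$.
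\item In a general VRC, \eqref{eq:relations} is the only linear relation among the neighbors of $b$, up to scaling. Thus their span $U_b$ has dimension $\deg b-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $e'$ be a second edge at that endpoint, and take perfect matchings $M\ni e$ and $M'\ni e'$. The ratio of their weights is a character of $\bT$ which involves $r_e$. So rescaling $r_e$ moves each point of $\bT$ along a curve, and $\mu$ does not contract the general such curve.

(2): If $u_w$ vanished identically, then $\mu$ would not depend on the weights at $w$. Since $\deg w\ge2$, this contradicts (1).

(3): Otherwise, add small multiples of a second relation to the weights at $b$. This gives infinitely many VRCs with the same vectors and with $\Delta\ne0$. By (2), a gauge transformation between two of them is trivial at the white vertices, so it can only rescale the relation at $b$. Hence they are inequivalent, and the fiber is infinite.
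\end{proof}

\section{A determinantal formula for reduced graphs}\label{sec:det}

In this section we write $\omega_G$ as a sum over the fiber of $\mu$. The formula involves one new determinant, which measures how rigidly the relations hold the internal vectors in place. We write $\langle\,\cdot\,\rangle$ for the standard volume form on $\bC^k$.

\begin{definition}\label{def:R}
Let $z=(r',u')$ be a general VRC, with spans $U'_b$, and let $r\in\bC^E$ be arbitrary. Let $\bC^{\rm dep}$ be the space of tuples $(\dot u_1,\dots,\dot u_n)$ supported on the dependent entries. Define
\[
R(r,z):\ \bC^{\rm dep}\oplus\bigoplus_{w\in W}\bC^k/\bC u'_w\longrightarrow\bigoplus_{b\in B}\bC^k/U'_b,
\qquad \dot u\longmapsto\Big(\sum_{w\sim b}r_{bw}\dot u_w\Big)_{b}.
\]
Both sides have dimension $(k+1)|B|-|E|$. If $b$ has neighbors $w_1,\dots,w_p$, put
\[
\lambda_b=(r'_{bw_1})^{-1}\,u'_{w_2}\wedge\dots\wedge u'_{w_p}.
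\]
By \eqref{eq:relations}, reordering the neighbors changes $\lambda_b$ at most by a sign. We take $\det R(r,z)$ with respect to the volume forms $\langle u'_w\wedge\cdot\,\rangle$ and $\langle\lambda_b\wedge\cdot\,\rangle$, and the standard one on $\bC^{\rm dep}$. We abbreviate $\det R(r',z)$ to $\det R$.
\end{definition}

\begin{theorem}\label{thm:sum}
Let $G$ be a reduced graph of type $(k,n)$. For general $X\in Y$,
\[
\omega_G=\sum_{z\in Z_X}\varphi(z)\,dX,\qquad\text{where}\qquad \varphi=\frac{\Delta^k}{\det R\,\prod_{e\in E}r_e}.
\]
\end{theorem}

We give an example before the proof. A black vertex is denoted by the list of its neighbors.

\begin{eg}
Let $G$ be the type $(3,6)$ graph with one internal white vertex $w$ and black vertices $(w,2,5)$, $(w,3,4)$, $(w,1,2,3)$, $(w,1,5,6)$. The unique VRC over a general $X$ has
\[
u_w=p_{345}u_2-p_{234}u_5=p_{245}u_3-p_{235}u_4 .
\]
Use these two relations at the trivalent vertices, and $3\times3$ minors as the weights at the other two. Then $\det R=\pm1$. On the chart $p_{123}=1$ we get $\Delta=\pm p_{125}p_{234}p_{235}p_{345}$ and
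\[
\prod_e r_e=\pm(p_{234}p_{235}p_{345})^3\,p_{125}^2\,p_{123}p_{134}p_{156}p_{245}p_{256}\,\langle u_wu_1u_6\rangle.
\]
Theorem~\ref{thm:sum} gives
\[
\omega_G=\frac{p_{125}}{p_{123}p_{134}p_{156}p_{245}p_{256}\,\langle u_wu_1u_6\rangle}\,dX,
\]
which is the form $\Omega_9$ of \cite[(2.22)]{BFGW}.
\end{eg}

The proof uses \emph{Grassmann duality}: if a matrix $\Phi$ has full row rank and the columns of $\Gamma$ are a basis of its kernel, then the maximal minors of $\Gamma$ are proportional, up to signs, to the complementary minors of $\Phi$.

Regard $f=(f_b)$ as a vector of $D$ polynomials. Let $J$ be the determinant of the $D\times D$ matrix with columns
\[
r_e\,\frac{\partial f}{\partial r_e}\quad(e\notin T),\qquad\quad \frac{\partial f}{\partial v}\quad(v\text{ a dependent entry, or an entry of }u_w\text{ with }w\in W).
\]

\begin{lemma}\label{lem:jac}
On $\bT$ we have $J\,\eta_G=\pm\Delta^k\,\mu^*dX$. In particular, $J\ne0$ at a general VRC.
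\end{lemma}

\begin{proof}
Set $r_e=1$ for $e\in T$. The equations $f=0$ then involve the $d$ remaining weights and the $D$ entries of the vectors $u_w$ with $w\in W\cup I^c$. Where $\Delta\neq0$, they cut out the graph of a function of the weights. The tangent space of this graph is the kernel of the Jacobian matrix of $f$, in which we use logarithmic derivatives for the weights. The minor complementary to the weights is $\pm\Delta^k$, because each of the $k$ coordinates contributes a copy of $K_{W\cup I^c}$. The minor complementary to the $d$ entries in $dX$ is $\pm J$. Now apply Grassmann duality. The last claim holds because $\mu^*dX\ne0$.
\end{proof}

\begin{lemma}\label{lem:JR}
At a general VRC, $J=\pm\det R\,\prod_{e\in E}r_e$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the Jacobian matrix of $f$ with respect to all weights, the dependent entries, and the entries of the internal vectors. It has $D+|V|$ columns, and it has rank $D$ by Lemma~\ref{lem:jac}. So the $|V|$ infinitesimal gauge transformations form a basis $\Gamma$ of its kernel. We compute the ratio $\det\Phi_{S^c}/\det\Gamma_S$ for two sets $S$ of $|V|$ variables.

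First take $S=T$. The incidence matrix of a spanning tree is unimodular, so $\det\Gamma_S=\pm\prod_{e\in T}r_e$. Also $\det\Phi_{S^c}=\pm J/\prod_{e\notin T}r_e$. The ratio is $\pm J/\prod_{e\in E} r_e$.

Next let $S$ consist of one edge $e_b$ at each $b\in B$ and one nonzero entry $v_w$ of each internal vector $u_w$. Then $\Gamma_S$ is triangular, with determinant $\pm\prod r_{e_b}\prod v_w$. In $\Phi_{S^c}$, the columns of the other edges at $b$ form a basis of $U_b$, with wedge product $\pm r_{e_b}\lambda_b$. Modulo $\bigoplus U_b$, the remaining columns are the images under $R$ of a basis of volume $\pm\prod v_w$. Hence $\det\Phi_{S^c}=\pm\det R\prod r_{e_b}\prod v_w$, and the ratio is $\pm\det R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The two lemmas give $\eta_G=\pm\varphi\,\mu^*dX$. The sign is constant because $\bT$ is irreducible. Taking the trace gives the result.
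\end{proof}

We fix the sign of $J$ so that $\varphi=\Delta^k/J$. The next corollary recovers \eqref{eq:LPST}. It also supplies the convexity condition for $k>2$ asked for in \cite[Section 7.4]{LPST}, and shows that the degree hypothesis in \cite[Theorem 7.14]{LPST} is automatic.

\begin{cor}\label{cor:convex}
A type $(k,n)$ graph with $W=\emptyset$ is top-cell if and only if every black vertex has degree $k+1$ and every nonempty $S\subset B$ has at least $|S|+k$ neighbors. In this case $\deg\mu=1$ and \eqref{eq:LPST} holds.
\end{cor}

\begin{proof}
If $G$ is top-cell, then $|E|=(k+1)|B|$, while $\deg b\le k+1$ by Lemma~\ref{lem:general}. So all degrees equal $k+1$. Given this, Hall's theorem shows that the condition on neighbors is equivalent to the nonvanishing of all $p_I$ on $Y$. This nonvanishing is clearly necessary. When it holds, the relation at each $b$ is generically unique, namely $r_{bi}=\pm p_{S_b\setminus i}$. Thus $\mu$ is generically injective on a torus of dimension $k(n-k)$, and $G$ is top-cell.

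With these weights each $\lambda_b$ has volume $\pm1$, so $\det R=\pm1$. The matrix $A'$ of \cite{LPST} is $K$ with one row $b$ and the columns $S_b$ deleted. The minor of $K$ omitting the columns $S_b\setminus i$ is $\pm p_{S_b\setminus i}\det A'$. Grassmann duality now gives $\Delta=\pm\det A'$.
\end{proof}

\section{Flows and the degree of the boundary measurement map}\label{sec:flows}

In this section we find an explicit spanning set for $L$ over $F$. It gives a combinatorial bound on the degree, and it will index the columns of our matrices.

\begin{definition}
A \emph{flow} on $G$ is a vector $m\in\bZ_{\ge0}^E$ such that
\[
\sum_{e\ni b}m_e=k+1-\deg b\ \ (b\in B),\qquad \sum_{e\ni w}m_e=k-1\ \ (w\in W),\qquad \sum_{e\ni i}m_e=\sigma_i\ \ (i\in[n]).
\]
We write $r^m=\prod_e r_e^{m_e}$, and let $N_G$ be the number of flows.
\end{definition}

For a top-cell graph, flows vanish on boundary edges and depend only on $G$. In all cases the monomials $r^m$ transform by one and the same character $\gamma$ of the gauge group. The rational functions of $r$ which transform by $\gamma$ form a one-dimensional $L$-vector space $L_\gamma$.

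\begin{theorem}\label{thm:flows}
Let $G$ be reduced. The monomials $r^m$, for $m$ a flow, span $L_\gamma$ over $F$. In particular, $\deg\mu\le N_G$.
\end{theorem}

\begin{proof}
Take a general $X\in Y$ and choose a VRC representing each point of $Z_X$. For $z=(r',u')\in Z_X$, consider the polynomial $\Theta_z(r)=\det R(r,z)$. The $(b,w)$ block of $R(r,z)$ is $r_{bw}$ times a constant matrix, and the block sizes are exactly the sums prescribed for a flow. So $\Theta_z$ is a linear combination of the $r^m$. By Lemmas~\ref{lem:jac} and~\ref{lem:JR}, $\Theta_z(r')\ne0$.

We claim that $\Theta_z(r)=0$ for every other $(r,u)\in Z_X$. Let $\dot u$ have the components $u_w\bmod u'_w$ for $w\in W$, and zero component in $\bC^{\rm dep}$. The two VRCs have the same boundary vectors, so
\[
\sum_{w\sim b,\ w\in W}r_{bw}u_w=-\sum_{i\sim b,\ i\in[n]}r_{bi}u_i\in U'_b .
\]
Thus $\dot u\in\ker R(r,z)$. If $\dot u=0$, then a gauge transformation makes $u=u'$, and Lemma~\ref{lem:general}(3) shows that the two VRCs are equivalent. So $\dot u\ne0$, which proves the claim.

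It follows that the matrix of values of the $r^m$ at the points of $Z_X$ has rank $\deg\mu$. Linear relations over $F$ specialize to a general fiber. Hence the $F$-span of the $r^m$ has dimension at least $\deg\mu=\dim_FL_\gamma$.
\end{proof}

\begin{cor}
Let $G$ be top-cell, and let $g$ be the first Betti number of the graph obtained by deleting the boundary vertices. Then $\deg\mu\le k^g\le k^{(k-1)(n-k-1)}$. In particular, $\mu$ is birational if every cycle of $G$ meets the boundary.
\end{cor}

\begin{proof}
A flow is determined by its values on the $g$ edges outside a spanning forest of the deleted graph, and these values lie in $\{0,\dots,k-1\}$. If the deleted graph has $c$ components and $G$ has $a$ boundary edges, then $g=d-a+c$. A general point of $\Gr_{k,n}$ is not a direct sum, so $G$ is connected and $a\ge n+c-1$. Hence $g\le k(n-k)-n+1=(k-1)(n-k-1)$.
\end{proof}

\section{A rational formula}\label{sec:rational}

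In this section we evaluate the sum in Theorem~\ref{thm:sum} without solving any equations.

\begin{notation}
Let $\cS$ be the polynomial ring over $F$ in the weights $r_e$ and the entries of $u_w$ for $w\in W$. Let $\fa\subset\cS$ be the ideal generated by the $D$ entries of $f$. The gauge action grades $\cS$ by $\bZ^V$:
\[
\deg r_{bw}=\mathbf e_b+\mathbf e_w,\qquad \deg r_{bi}=\mathbf e_b,\qquad \deg u_w=-\mathbf e_w\qquad(w\in W,\ i\in[n]).
\]
Then $f_b$ has degree $\mathbf e_b$, $\Delta$ has degree $\delta=\sum_{v\in V}\mathbf e_v$, $J$ has degree $k\delta$, and each flow monomial has degree $\gamma$. We define three matrices with rows indexed by the monomials of degree $2k\delta+\gamma$. Their columns are the coefficient vectors of the following polynomials.
\begin{itemize}
\item $\sM$: all products of a monomial and an entry of $f$ which have this degree.
\item $\sP$: the polynomials $\Delta^kJ\,r^m$, for $m$ a flow.
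\item $\sQ$: the polynomials $\Delta^{2k}r^m$, for $m$ a flow.
\end{itemize}
The entries are integer polynomials in $X$, and ranks are taken over $F$. A minor of $[\sM\,|\,\sP]$ is \emph{admissible} if it is nonzero in $F$, has size $\rk[\sM\,|\,\sP]$, and uses $\rk\sM$ columns of $\sM$. Such minors always exist.
\end{notation}

\begin{theorem}\label{thm:rational}
Let $G$ be a reduced graph of type $(k,n)$. Then
\[
\deg\mu=\rk[\sM\,|\,\sP]-\rk\sM .
\]
Choose any admissible minor, and let $\cD(t)$ be the minor of $[\sM\,|\,\sP+t\sQ]$ in the same position. Then $\cD(t)=\cD(0)\prod_{z\in Z_X}(1+t\varphi(z))$ for general $X \in Y$, and therefore
\[
\omega_G=\frac{\cD'(0)}{\cD(0)}\,dX .
\]
The matrices have at most $2^{8k|E|}$ rows.
\end{theorem}

The difficulty is that \eqref{eq:relations} can have solutions with $\Delta=0$, possibly in nonreduced or positive-dimensional families. These do not belong to the fiber of $\mu$. The next lemma shows that the factor $\Delta^k$ removes all of them. For $h\in\cS$, let $\bar h\in\bC(r)$ be obtained by substituting for $u$ and $X$ their expressions in terms of $r$.

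\begin{lemma}\label{lem:skoda}
For $h\in\cS$, we have $\Delta^kh\in\fa$ if and only if $\bar h=0$.
\end{lemma}

We use Skoda's division theorem \cite[Th\'eor\`eme 1]{Sk} in the following form. Let $h,f_1,\dots,f_D$ be polynomials on a ball $\Omega$ in a complex affine space of dimension at least $D$. If $\int_\Omega|h|^2|f|^{-2D-\varepsilon}<\infty$ for some $\varepsilon>0$, then $h$ is a combination of the $f_i$ with coefficients holomorphic on $\Omega$.

\begin{proof}
The forward implication is clear. For the converse, let $v\in\bC^D$ list the entries of $u_w$ for $w\in W\cup I^c$. After clearing denominators, we may lift $h$ to $\bC[r,v]$. It suffices to prove that $\Delta^kh\in(f)$ in this ring.

For fixed $r$, the map $v\mapsto f(r,v)$ is affine with determinant $\pm\Delta(r)^k$. So after inverting $\Delta$, the ideal $(f)$ is the kernel of $h\mapsto\bar h$. Hence $\Delta^Nh\in(f)$ for some $N$. On a ball $\Omega$, both $|h|$ and $|\Delta|^N|h|/|f|$ are therefore bounded. For $0<\varepsilon<1$ this gives $|h|^2\le C|f|^{2\varepsilon}|\Delta|^{-2N\varepsilon}$.

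Now change variables from $(r,v)$ to $(r,f)$. This is injective away from $\Delta=0$, and its real Jacobian is $|\Delta|^{2k}$. For some $C'$ we obtain
\[
\int_\Omega\frac{|\Delta^kh|^2}{|f|^{2D+\varepsilon}}\ \le\ C\int_{|r|\le C'}|\Delta(r)|^{-2N\varepsilon}\ \cdot\int_{\{y\in\bC^D:\,|y|\le C'\}}|y|^{\varepsilon-2D}.
\]
The last integral converges for all $\varepsilon>0$. The first converges for small $\varepsilon$, since $\Delta$ is a nonzero polynomial. By Skoda's theorem, $\Delta^kh$ lies in $(f)$ in every analytic local ring. These are faithfully flat over the algebraic local rings, so $\Delta^kh\in(f)$ in $\bC[r,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The columns of $\sM$ span the graded piece of $\fa$ of degree $2k\delta+\gamma$. Let $h$ be an $F$-linear combination of flow monomials. Since $\bar J\ne0$, Lemma~\ref{lem:skoda} shows that $\Delta^kJh\in\fa$ if and only if $\bar h=0$. So the columns of $\sP$, modulo those of $\sM$, satisfy the same linear relations as the $r^m$ do in $L_\gamma$. By Theorem~\ref{thm:flows}, they span a space of dimension $\ell=\deg\mu$. This is the first claim.

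Let the admissible minor use the columns $\sM_0$ and $\sP_0$, and let $\sQ_0$ be the corresponding columns of $\sQ$. Then $\sM_0$ is a basis of the column space of $\sM$. The flows $m_1,\dots,m_\ell$ indexing $\sP_0$ give an $F$-basis of $L_\gamma$. Let $C$ be the matrix of multiplication by $\varphi=\Delta^k/\bar J$ in this basis. The polynomial
\[
h_j=\Delta^kr^{m_j}-J\sum_iC_{ij}r^{m_i}
\]
satisfies $\bar h_j=0$, so $\Delta^kh_j\in\fa$ by Lemma~\ref{lem:skoda}. This says that $\sQ_0=\sP_0C+\sM_0C'$ for some matrix $C'$. Therefore
\[
[\sM_0\,|\,\sP_0+t\sQ_0]=[\sM_0\,|\,\sP_0]\begin{bmatrix}\mathrm{Id}&tC'\\0&\mathrm{Id}+tC\end{bmatrix},
\]
and $\cD(t)=\cD(0)\det(\mathrm{Id}+tC)$. The last determinant is the norm of $1+t\varphi$ from $L$ to $F$, which is $\prod_z(1+t\varphi(z))$. The formula for $\omega_G$ now follows from Theorem~\ref{thm:sum}.

Finally, a monomial of degree $2k\delta+\gamma$ has total degree $\sum_b(3k+1-\deg b)\le3k|B|$ in $r$, and no larger total degree in $u$. There are $|E|+k|W|$ variables. So the number of rows is at most $2^{6k|B|+|E|+k|W|}\le2^{8k|E|}$.
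\end{proof}

The choice of a minor can also be avoided.

\begin{cor}
For every reduced graph,
\[
\omega_G=\lim_{y\to\infty}\ y\operatorname{tr}\Big(\sP^{\mathsf T}\big(\mathrm{Id}+y^2\sM\sM^{\mathsf T}+y\sP\sP^{\mathsf T}\big)^{-1}\sQ\Big)\,dX .
\]
\end{cor}

\begin{proof}
The expression inside the limit is the logarithmic derivative at $t=0$ of
\[
\det\big(\mathrm{Id}+[y^2\sM\,|\,y(\sP+t\sQ)]\,[\sM\,|\,\sP]^{\mathsf T}\big).
\]
By the Cauchy--Binet formula, this is a sum of products of corresponding minors of the two factors. Among the nonzero minors of $[\sM\,|\,\sP]$, the admissible ones carry the highest power of $y$. So the leading coefficient in $y$ is
\[
\sum\cD(0)\cD(t)=\Big(\sum\cD(0)^2\Big)\prod_z(1+t\varphi(z)),
\]
where the sums run over admissible minors. The sum of squares is nonzero, because the images of real weights are Zariski dense in $Y$.
\end{proof}

\begin{rem}\label{rem:size}
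Let $G$ be top-cell with $k\ge2$. Contracting bivalent vertices does not change $\omega_G$ \cite[Lemma 5.10]{LPST}, so we may assume that all internal vertices have degree at least three. Then $3|V|\le2|E|$, so $|E|\le3k(n-k)$. For fixed $k$, the determinant $\cD(t)$ thus has size $2^{O(n)}$, and its entries have degree at most $k(n-k)$ in $X$.
\end{rem}

\section{Sharpness of the degree and size bounds}\label{sec:perm}

In this section we encode permanents in top-cell graphs. This shows that the bounds of the last two sections are sharp in the senses made precise below.

\subsection{Graphs whose degree is a permanent}

\begin{theorem}\label{thm:perm}
Let $k\ge3$, and let $\Lambda$ be a $q\times q$ zero-one matrix with at most three ones in each row and $\per\Lambda>0$. One can construct in polynomial time a top-cell graph $G_\Lambda$ of type $(k,n)$, with $n\le20q+k$, such that $\deg\mu=\per\Lambda$. For $k=3$ we also have $N_{G_\Lambda}=\per\Lambda$.
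\end{theorem}

We first describe the graph for $k=3$. Its internal white vertices are $w_j$ for $j\in[q]$, and $w'_{ij},w''_{ij}$ whenever $\Lambda_{ij}=1$. Its black vertices are as follows. Each of the letters $a_w,c_w,o_{ij},o'_{ij}$ denotes a new boundary vertex.
\begin{enumerate}
\item[(a)] For each $w\in W$, a vertex $(w,a_w,c_w)$.
\item[(b)] Whenever $\Lambda_{ij}=1$, two vertices $(w_j,w'_{ij},o_{ij})$ and $(w'_{ij},w''_{ij},o'_{ij})$.
\item[(c)] For each row $i$, a trivalent vertex adjacent to all the $w''_{ij}$, and to new boundary vertices if the row has fewer than three ones.
\end{enumerate}
In each row $i$ choose one of the $w''_{ij}$, call it $w_i^*$, and write $a_i=a_{w_i^*}$ and $c_i=c_{w_i^*}$. Add three more boundary vertices $1,2,3$.
\begin{enumerate}
\item[(d)] For each boundary vertex $v$ from (a)--(c) other than the $o_{ij}$, $o'_{ij}$ and $a_i$, add a black vertex $(v,1,2,3)$.
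\end{enumerate}
If $\Lambda$ has $\nu$ ones, then $n=5q+5\nu+3\le20q+3$.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Suppose first that $k=3$. We order the black vertices and give each one a \emph{lead} among its neighbors. First come those in (d), with lead $v$. Next come those in (a) for $w$ not among the $w_i^*$, with lead $w$, and then those in (c), with lead $w_i^*$. Last come the rest of (a), with lead $a_i$, and those in (b), with lead $o_{ij}$ or $o'_{ij}$.

Each white vertex other than $1,2,3$ is a lead exactly once. The other neighbors of a black vertex are earlier leads or lie in $I=\{1,2,3\}$. So the graph has type $(3,n)$ and $\Delta$ is a monomial. There are $2|W|$ trivalent black vertices and the rest have degree four, so $|E|-|V|=3(n-3)$. Since $G/\partial G$ is connected, this is the dimension of $\bT$. It remains to count the VRCs over a general $X$.

Regard the vectors as points of $\bP^2$, and let $\cL_w$ be the line through $a_w$ and $c_w$. The relations in (d) exist and are unique. So a gauge class of VRCs is a choice of points on the lines $\cL_w$ such that each triple in (a)--(c) consists of three distinct collinear points. Let $t_j\in\cL_{w_j}$ be the point at $w_j$. By (b), the point at $w''_{ij}$ is $g_{ij}(t_j)$, where $g_{ij}$ is the composite of the perspectivities
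\[
\cL_{w_j}\longrightarrow\cL_{w'_{ij}}\longrightarrow\cL_{w''_{ij}}
\]
with centers $o_{ij}$ and $o'_{ij}$.

Fix general lines, and general boundary points in (c). As the centers vary, the $g_{ij}$ are independent general projectivities. Indeed, a projectivity between two lines is a perspectivity exactly when it fixes their intersection. If $O,O'$ are the two successive intersection points, then any $g$ with $g(O)\ne O'$ factors as required: choose the first factor to fix $O$ and to send $g^{-1}(O')$ to $O'$.

Collinearity in row $i$ defines an irreducible divisor $H_i\subset\prod_j\cL_{w''_{ij}}$ of multidegree $(1,\dots,1)$. We must count the $t\in\prod_j\cL_{w_j}$ with $(g_{ij}(t_j))_j\in H_i$ for all $i$. This is the intersection of a general translate of $\prod_iH_i$ with a diagonally embedded $\prod_j\cL_{w_j}$, inside a product of lines on which a power of $\mathrm{PGL}_2$ acts transitively. By Kleiman's theorem \cite{Kl}, general translates in a homogeneous variety meet in the expected dimension, and transversely along their smooth loci. So the intersection is finite and reduced, and it avoids any fixed proper closed subset of either variety. Its cardinality is
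\[
\int_{(\bP^1)^q}\prod_i\Big(\sum_j\Lambda_{ij}h_j\Big)=\per\Lambda ,
\]
where $h_j$ is the class of a point on the $j$th factor. Coincidences within the triples (b) and (c) occur on fixed proper closed subsets, so they are avoided. Coincidences in (a) are avoided by choosing $a_w,c_w$ generally on $\cL_w$. Thus the graph is top-cell and $\deg\mu=\per\Lambda$.

In a flow, each trivalent black vertex sends one unit to an internal white neighbor, and each internal white vertex receives two units. One of the two comes from (a). If row $i$ sends its unit to $w''_{ij}$, then the two vertices in (b) must send theirs to $w'_{ij}$ and $w_j$. Otherwise they must send them to $w''_{ij}$ and $w'_{ij}$. So flows correspond to the permutations counted by $\per\Lambda$.

For $k>3$, add boundary vertices $4,\dots,k$, and join each of them to the $n-k$ black vertices whose lead is a boundary vertex. The result has type $(k,n)$ and $\dim\bT=k(n-k)$. On the chart $I=[k]$, the first three coordinates of a VRC form a VRC on the previous graph. Given this VRC and $X$, the relations with internal leads successively determine the other coordinates of the internal vectors. The remaining relations then determine the new weights. So for fixed old weights, the linear map from the new weights to the last $k-3$ rows of $X$ is injective, hence bijective. The general fiber is therefore unchanged.
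\end{proof}

\begin{cor}
For each $k\ge3$, every positive integer is the degree of $\mu$ for some top-cell graph of type $(k,n)$, and computing this degree is \#P-hard.
\end{cor}

\begin{proof}
The $q\times q$ matrix with $\Lambda_{ij}=1$ exactly when $j\in\{1,i,i+1\}$ has permanent $q$, since the contributing permutations are the cycles $(1\,2\cdots i)$. Counting perfect matchings in $3$-regular bipartite graphs is \#P-complete \cite{DL}.
\end{proof}

\subsection{Denominators of exponential degree}

For the rest of this section $q\ge3$, and $\Lambda_{ij}=1$ exactly when $j-i\in\{-1,0,1\}$ modulo $q$. Then $n=20q+k$. Products of disjoint adjacent transpositions show that $\ell=\per\Lambda\ge2^{\lfloor q/2\rfloor}$.

\begin{theorem}\label{thm:lower}
Let $k\ge3$ and $G=G_\Lambda$.
\begin{enumerate}
\item In any expression of $\omega_G/dX$ as a ratio of polynomials in the Pl\"ucker coordinates, the denominator has degree at least $2^{\lfloor q/2\rfloor}$.
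\item The form $\omega_G$ is nonzero, but it is regular and vanishes at some point of $\im\mu$.
\end{enumerate}
\end{theorem}

By (1), a determinant whose entries have degree polynomial in $n$ can serve as the denominator only if its size is $2^{\Omega(n)}$. So the order of growth in Remark~\ref{rem:size} is optimal.

\begin{lemma}\label{lem:separate}
For general $X$, two distinct solutions $t,t'$ in the proof of Theorem~\ref{thm:perm} differ in every coordinate.
\end{lemma}

\begin{proof}
Let $S\subset[q]$ be nonempty and proper. The pairs $(t,t')$ differing exactly on $S$ form a family of dimension $q+|S|$. We count the conditions on the $g_{ij}$ for a fixed pair to consist of solutions. A row whose support misses $S$ imposes one condition.

A row whose support meets $S$ in $c\ge1$ places imposes at least two. Indeed, $\mathrm{PGL}_2^3$ acts transitively on the $(3+c)$-dimensional variety of pairs in $(\bP^1)^3$ which differ in exactly those places. The pairs lying in $H_i\times H_i$ have dimension at most $1+c$. For $c=3$ this holds because $H_i$ is a surface. For $c=2$ it holds because the fibers of $H_i$ over each factor are curves. For $c=1$, two points determine the third unless they coincide or span the third line, so $H_i$ contains only two lines in each coordinate direction.

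More than $|S|$ rows meet $S$, so the total number of conditions exceeds $q+|S|$. Hence no such pair exists for general $g_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a general $X$. The vertex $a_i$ has a single neighbor $b_i$, which is also adjacent to $c_i$. For $z\in Z_X$, the ratio $\rho_i(z)=r_{b_ic_i}/r_{b_ia_i}$ is a coordinate of the point $w_i^*$ on its line. By Lemma~\ref{lem:separate}, each $\rho_i$ is injective on $Z_X$.

Let $X(s)$ be obtained by replacing $u_{a_i}$ with $u_{a_i}+s_iu_{c_i}$ for $i=1,2$. Each $z\in Z_X$ gives a VRC with boundary $X(s)$: multiply $r_{b_ic_i}$ by $1-s_i/\rho_i(z)$ and leave everything else alone. This acts on $K_{W\cup I^c}$ by elementary column operations, so it preserves $\Delta$. It also preserves $U_{b_i}$, $\lambda_{b_i}$ and all internal weights, hence $\det R$.

Suppose that $s_i\ne\rho_i(z)$ for all $i$ and $z$. We then have $\ell$ distinct preimages of $X(s)$, and $\mu$ is \'etale at each of them because $J\neq0$. So $\omega_G$ is regular at $X(s)$, and
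\[
\frac{\omega_G}{dX}\big(X(s)\big)=\sum_{z\in Z_X}\frac{\varphi(z)}{(1-s_1/\rho_1(z))(1-s_2/\rho_2(z))}.
\]
For $s_2=0$, this has $\ell$ distinct poles in $s_1$. The Pl\"ucker coordinates are affine functions of $s_1$, so (1) follows.

Now fix a general $s_2$, and write the sum as $\sum_z\kappa_z/(\rho_1(z)-s_1)$. Each $\kappa_z$ is nonzero. So is $\sum_z\kappa_z$, because its terms have distinct poles in $s_2$. The numerator of the sum therefore has degree $\ell-1\ge1$ in $s_1$, and it does not vanish at any $\rho_1(z)$. Any of its roots gives the point required in (2).
\end{proof}

\section{Zeros of top-cell forms and the image of boundary measurement}\label{sec:zeros}

In this section we compare the zeros of $\omega_G$ with the complement of $\im\mu$. For irreducible graphs with $k=2$, the two agree away from the Pl\"ucker hypersurfaces \cite[Proposition 7.10]{LPST}.

\subsection{Degree one and higher degree}
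Suppose that $G$ is top-cell and $\deg\mu=1$. Let $\mathcal U\subset\Gr_{k,n}$ be the largest open set on which $\psi=\mu^{-1}$ is a morphism to $\bT$. When $W=\emptyset$, it contains the locus where all Pl\"ucker coordinates are nonzero.

\begin{proposition}
If $G$ is top-cell and $\deg\mu=1$, then $\omega_G$ is regular on $\mathcal U$, and its zero set in $\mathcal U$ is exactly $\mathcal U\setminus\im\mu$.
\end{proposition}

\begin{proof}
On $\mathcal U$ we have $\omega_G=\psi^*\eta_G$. So $\omega_G$ is regular there, and it is nonzero exactly where $\psi$ is \'etale. If $X=\mu(r)$ lies in $\mathcal U$, then $\psi\circ\mu$ is the identity near $r$, so $\psi$ is \'etale at $X$. Conversely, if $\psi$ is \'etale at $X$, then it is a local isomorphism by Zariski's main theorem. So $\mu$ extends regularly to $\psi(X)$, with value $X$.

It remains to see that some minor $\det K_{W\cup I^c}$ is nonzero at $\psi(X)$. Since the torus is smooth, it suffices to show that these minors have no common factor. A black vertex of degree one would force a boundary vector to vanish, so there is none. By Lemma~\ref{lem:general}(1), $\mu$ depends on every $r_e$. But the minors have degree at most one in $r_e$, so a common factor involving $r_e$ would make their ratios independent of $r_e$.
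\end{proof}

Theorem~\ref{thm:lower}(2) shows that in higher degree a nonzero on-shell form can vanish on points of the image. The branches can even cancel completely.

\begin{eg}
Consider the type $(3,6)$ graph of \cite[Example 2.13]{LPST}, with black vertices
\[
(w_1,3,5),\quad(w_2,5,1),\quad(w_3,1,3),\quad(2,w_2,w_3),\quad(4,w_3,w_1),\quad(6,w_1,w_2).
\]
Take $I=\{1,3,5\}$ and $[u_2\,u_4\,u_6]=(x_{ij})$. Fix the gauge so that $u_{w_1}=u_3+t_1u_5$, $u_{w_2}=u_5+t_2u_1$ and $u_{w_3}=u_1+t_3u_3$. Then the $t_i$ and the six off-diagonal $x_{ij}$ are monomial coordinates on $\bT$, and
\[
x_{11}=t_2x_{31}+x_{21}/t_3,\qquad x_{22}=t_3x_{12}+x_{32}/t_1,\qquad x_{33}=t_1x_{23}+x_{13}/t_2 .
\]
Put $\xi=t_1t_2t_3\,x_{12}x_{23}x_{31}$ and $\xi'=x_{21}x_{32}x_{13}/(t_1t_2t_3)$. The Jacobian of the three diagonal entries with respect to the $\log t_i$ is $\xi-\xi'$. So the graph is top-cell, and
\[
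\eta_G=\pm\frac{\mu^*dX}{\Pi\,(\xi-\xi')},\qquad\text{where}\quad\Pi=\xi\xi'=\prod_{i\ne j}x_{ij}.
\]
Expanding $x_{11}x_{22}x_{33}$ shows that $\xi+\xi'$ equals
\[
\tau=x_{11}x_{22}x_{33}-x_{11}x_{23}x_{32}-x_{22}x_{13}x_{31}-x_{33}x_{12}x_{21}.
\]
Thus $(\xi-\xi')^2=\tau^2-4\Pi$. This is not a square in $F$, since as a quadratic in $x_{11}$ it has distinct roots. So $1/(\xi-\xi')$ has trace zero, and
\[
\omega_G=0 .
\]
The graph has exactly two flows, so Theorem~\ref{thm:flows} also confirms that $\deg\mu=2$. The square-root expression for a single branch is due to \cite[(2.25)]{BFGW}.
\end{eg}

\subsection{Outlook}
Theorem~\ref{thm:rational} computes the degree as a difference of ranks. We do not have a combinatorial rule for it, nor a description of the graphs with $\deg\mu=N_G$. Corollary~\ref{cor:convex} characterizes top-cell graphs only when $W=\emptyset$. In general the existence of a flow is necessary, but we have no combinatorial criterion. It would also be interesting to know which top-cell graphs have $\omega_G=0$. Finally, we have not addressed the question from \cite{LPST} of whether the divisors $\det A'=0$ for $k>2$ share the special properties of hypertree divisors.

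\begin{thebibliography}{EPSTW}

\bibitem[AGPR]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, Selecta Math. 30 (2024).

\bibitem[AH+15]{AH15} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Postnikov, J. Trnka, \emph{On-shell structures of MHV amplitudes beyond the planar limit}, JHEP 06 (2015), 179.

\bibitem[AH+16]{AH16} N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov, J. Trnka, \emph{Grassmannian Geometry of Scattering Amplitudes}, Cambridge University Press, 2016.

\bibitem[BFGW]{BFGW} J. Bourjaily, S. Franco, D. Galloni, C. Wen, \emph{Stratifying on-shell cluster varieties: the geometry of non-planar on-shell diagrams}, JHEP 10 (2016), 003.

\bibitem[DJ]{DJ} C. D'Andrea, G. Jeronimo, \emph{Rational formulas for traces in zero-dimensional algebras}, arXiv math/0503721.

\bibitem[DK]{DK} C. D'Andrea, A. Khetan, \emph{Macaulay style formulas for the toric residue}, arXiv math/0307154.

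\bibitem[DL]{DL} P. Dagum, M. Luby, \emph{Approximating the permanent of graphs with large factors}, Theoret. Comput. Sci. 102 (1992), 283--305.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem[EPSTW]{EPSTW} C. Even-Zohar, M. Parisi, M. Sherman-Bennett, R. Tessler, L. Williams, \emph{Plabic tangles and cluster promotion maps}, arXiv 2508.02891.

\bibitem[FGPW]{FGPW} S. Franco, D. Galloni, B. Penante, C. Wen, \emph{Non-planar on-shell diagrams}, JHEP 06 (2015), 199.

\bibitem[FNS]{FNS} A. Fink, N. Nabijou, R. Silversmith, \emph{Counting point configurations in projective space}, arXiv 2601.15421.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[LPST]{LPST} A. Lisitsyn, E. Pratt, M. Sherman-Bennett, J. Trnka, \emph{A mathematical perspective on nonplanar on-shell forms}, arXiv 2610.10041.

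\bibitem[Po]{Po} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv math/0609764.

\bibitem[Sk]{Sk} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 545--579.

\bibitem[Te]{Te} J. Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv 2007.03831.

\bibitem[VY]{VY} A. Vidras, A. Yger, \emph{On some generalizations of Jacobi's residue formula}, arXiv math/9905044.

\end{thebibliography}

\end{document}
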